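# Coordinating Treatment and Recommendation with Private Valuations and Heterogeneous Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender rations a treatment that improves quality and afterwards recommends agents to a receiver. Guo and Yan (2026) show that the optimal mechanism has four segments when all agents share one treatment effect and one known valuation of treatment, smaller than the value of acceptance. I solve the problem with heterogeneous effects and with valuations that have any size, are arbitrarily correlated with quality, and are never observed. Agents whose effect exceeds the shadow price of capacity face at most one take-it-or-leave-it offer. The others face at most three, and three can be necessary. With a common effect and independent valuations, the optimum is unique, and treatment is non-monotone only when the receiver's standard is high enough. I also find the exact largest gain from coordination at every capacity and acceptance level. With a common effect, coordination adds at most one quarter of the population to the accepted pool, and this constant is sharp.

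## 1 Introduction

A school fills its research placements before it knows which students it will endorse. An incubator assigns its mentors before it knows which startups it will show to investors. Guo and Yan (2026) observe that such an institution can use the later endorsement to steer the earlier allocation. In their optimal mechanism, a middle group of agents accepts a smaller chance of treatment in return for being recommended whenever treated.

That exchange leaves the middle group exactly indifferent, so it relies on the sender knowing what treatment is worth to each agent. A school eventually learns a student's ability, but it may never learn how much he wanted the placement. The placement also helps some students more than others. This paper finds the optimal mechanism when both complications are present, and it measures what coordination is worth.

The first result, Theorem 1, describes the mechanism. The sender gives everyone the same claim to treatment and then buys claims back, paying in recommendations. If an agent's treatment effect exceeds the shadow price of capacity, one posted price is optimal, with no regularity condition on valuations. With a common effect this covers every agent, and three scalar conditions complete the solution. Agents with smaller effects may need three prices, but never more.

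The second result, Theorem 2, concerns a common effect and valuations independent of quality. The optimum is unique, and average treatment is weakly U-shaped in quality. Guo and Yan emphasize non-monotone treatment, although their theorem allows the lowest group to be empty. I show that treatment is monotone below a critical acceptance standard and non-monotone above it, and that both ranges are nonempty. Their theorem follows as a special case, now for every positive valuation.

The third result, Theorem 3, concerns the gain over designing the two instruments separately. Guo and Yan prove that this gain is positive in their model. I give its exact upper bound, and Proposition 1 gives a necessary and sufficient condition for it to vanish.

### Related Literature

The model, the reduction of a mechanism to treatment and recommendation probabilities, and the normalization of the two multipliers come from Guo and Yan (2026). For a fixed maximal treatment probability, their Lagrangian is a small linear program at each quality level. Here it is a screening problem at each quality level. The receiver's side follows Kamenica and Gentzkow (2011).

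The constraint against false claims of quality resembles that of Mylovanov and Zapechelnyuk (2017), where lies are detected afterwards and penalties are limited. Related models of verification include Ben-Porath, Dekel and Lipman (2014), Li (2020), and Erlanson and Kleiner (2024). In the present model, the force of the penalty depends on a valuation that cannot be verified. Liu (2026) studies funding with a noisy interim review and no receiver.

Several techniques are borrowed. Writing a menu as a mixture of posted prices goes back to Myerson (1981) and Riley and Zeckhauser (1983). Bounding the number of prices by counting constraints is familiar from Dworczak, Kominers and Akbarpour (2021), and Tokarski (2026) obtains short menus for two goods without money. The existence proof takes limits of mechanisms, in the spirit of Kadan, Reny and Swinkels (2017) and Hart and Nisan (2026).

Section 2 gives the model and Section 3 the results. Section 4 discusses applications and Section 5 concludes. Proofs are in the appendices.

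## 2 Model

### 2.1 Environment

A sender faces a receiver and a continuum of agents of mass one. Each agent privately knows a *record* $x$ and a *valuation* $u>0$. The record is a finite-dimensional vector that includes initial quality $\theta\in[0,1]$ and a bounded treatment effect $v>0$. The joint law of $(x,u)$ is arbitrary, except that $\theta$ and $\theta+v$ have no atoms.

Treatment raises quality from $\theta$ to $\theta+v$ and is available for a mass $\kappa\in(0,1)$ of agents. An agent gets $u$ from treatment and $1$ from acceptance. The sender maximizes the mass of accepted agents.

The sender first commits to a mechanism. Agents then report, and treatment is assigned. Next the sender observes $x$, **but not $u$**, and makes recommendations. The receiver sees only the recommendations, and accepts recommended agents if their expected final quality is at least $\tau$.

In the model of Guo and Yan, $\theta$ has a positive density on $[0,1]$, $v$ is a constant, and $u$ is a constant in $(0,1)$.

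It is convenient to measure valuations by $w=u/(1+u)\in(0,1)$. Let $G_x$ be the law of $w$ given $x$, and write $G_x(\alpha)=\Pr(w\le\alpha\mid x)$.

### 2.2 Direct Mechanisms

By the revelation principle, agents report $(x,u)$. Let $p(x,u)$ be a truthful agent's probability of treatment. Let $q_1$ and $q_0$ be his recommendation probabilities when treated and untreated, and put $Q=pq_1+(1-p)q_0$. All rules are Borel.

Two reductions of Guo and Yan carry over. First, an agent who misstates $x$ is never recommended, since this only relaxes incentive constraints. Second, given $(p,Q)$, quality is highest when recommendations go to the treated state first, so that $pq_1=\min\{p,Q\}$.

A *mechanism* is therefore a triple $(P,p,Q)$ with $0\le p\le P\le1$ and $0\le Q\le1$, where the number $P$ caps the treatment probability. I call a pair $(p,Q)$ a *contract*, and the contracts assigned at one record its *menu*.

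### 2.3 Receiver Obedience and Agent Incentives

The receiver follows recommendations if
$$\mathbb E\big[(\theta-\tau)Q+v\min\{p,Q\}\big]\ge0.\tag{O}$$
A lie about $x$ yields at most $uP$, while a lie about $u$ goes undetected. The incentive constraints are thus
$$Q(x,u)+up(x,u)\ \ge\ \max\{uP,\ Q(x,\hat u)+up(x,\hat u)\}\quad\text{for all }x,u,\hat u.\tag{IC}$$
I impose these for every $u>0$. Nothing is lost, because a valuation outside the support can be given its best contract among $(P,0)$ and the closure of the menu.

### 2.4 Sender's Problem

The sender's value is
$$V=\sup\{\mathbb EQ:\ \mathbb Ep\le\kappa,\ \text{(O)},\ \text{(IC)}\}.$$
The problem is *interior* if $\Pr(\theta+v>\tau)>0$ and $V<1$. Otherwise either nobody or everybody can be accepted. If $v$ is constant and $\theta$ has a positive density, interiority means $\mathbb E\theta+\kappa v<\tau<1+v$.

## 3 Optimal Direct Mechanism

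An *offer* with price $\alpha\in[0,1]$ and size $n\ge0$ lets an agent lower $p$ by $n(1-\alpha)$ and raise $Q$ by $n\alpha$. He accepts if $w<\alpha$ and declines if $w>\alpha$. The offer specifies what happens at a tie.

A *price list* consists of the default contract $(P,0)$ and finitely many offers, with $\sum n_i(1-\alpha_i)\le P$ and $\sum n_i\alpha_i\le1$. An agent may accept any subset of the offers, so every price list satisfies (IC).

Given numbers $\Lambda$ and $H$, define
$$\ell=(\theta-H)Q+v\min\{p,Q\}-\Lambda p,\qquad \theta_2=H+\Lambda-v,\qquad\theta_3=H.$$
Here $\Lambda$ will be the shadow price of capacity, and $H$ the final quality at which a recommendation breaks even. For $\theta\le\theta_2$, consider the pricing problem
$$\pi(x)=\max_{\alpha\in[0,1]}G_x(\alpha)\big[\Lambda-\alpha(\theta_2-\theta)\big].\tag{3.1}$$

**Theorem 1.** *In the interior case there are numbers $\Lambda>0$ and $H<\tau$, with $\Pr(v>\Lambda)>0$, and an optimal mechanism of the following form at almost every record.*

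*(i) If $v>\Lambda$, then for some solution $\alpha(x)$ of (3.1),*
$$(p,q_1,q_0)=\begin{cases}(P,1,1),&\theta>\theta_3,\\ (P,1,0),&\theta_2<\theta\le\theta_3,\\ (\alpha(x)P,1,0),&\theta\le\theta_2,\ w\le\alpha(x),\\ (P,0,0),&\theta\le\theta_2,\ w>\alpha(x).\end{cases}\tag{3.2}$$

*(ii) If $v\le\Lambda$, the menu is a price list with at most three offers, and it maximizes $\mathbb E[\ell\mid x]$ among such lists. The number three cannot be lowered.*

*(iii) If $v$ is constant, (i) applies to all agents. Capacity binds, obedience binds, and*
$$\mathbb E\big[(\min\{\theta,\theta_3\}-\theta_2)^+\big]\ \ge\ \mathbb E\big[(\Lambda-\pi(x))\mathbf 1_{\theta<\theta_2}\big],\quad\text{with equality if }P<1.\tag{3.3}$$
*Conversely, a mechanism (3.2) with $0<\Lambda<v$ and $H<\tau$ that meets these three conditions is optimal.*

With a common effect there are still four groups. The boundary between the lower two is now a curve in quality and valuation. More can be said when these are independent.

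**Theorem 2.** *Suppose $v$ is constant, the record is just $\theta$, which has a positive density on $[0,1]$, and $u$ is independent of $\theta$. Let $\bar p(\theta)=\mathbb E[p\mid\theta]$. In the interior case, up to null sets:*

*(i) The optimal $(P,p,Q)$ is unique.*

*(ii) The price $\alpha(\theta)$ is nondecreasing. The function $\bar p$ is nonincreasing below $H-v$ and nondecreasing above it.*

*(iii) There is $\tau^*$ strictly between $\mathbb E\theta+\kappa v$ and $1+v$ such that $\bar p$ is nondecreasing if $\tau<\tau^*$ and non-monotone if $\tau>\tau^*$.*

**Corollary 1.** *Suppose in addition that $u$ is any positive constant. Then the unique optimum is the four-segment mechanism of Guo and Yan: $\alpha=w$ on $(\theta_1,\theta_2]$ and $\alpha=0$ below $\theta_1$. It has $P>\kappa$ and $0<\theta_2<1$. Its parameters satisfy binding capacity, binding obedience, $v=(\theta_3-\theta_2)+w(\theta_2-\theta_1)$, and*
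$$\mathbb E\big[(\min\{\theta,\theta_3\}-\theta_2)^+\big]\ \ge\ w\,\mathbb E\big[(\theta_2-\max\{\theta,\theta_1\})^+\big],\quad\text{with equality if }P<1.$$
*The cutoffs $\theta_1$ and $\theta_3$ may lie outside $[0,1]$. The bottom segment has zero mass if $\tau<\tau^*$ and positive mass if $\tau>\tau^*$.*

### 3.1 Separated-Design Benchmark

The benchmark treats everyone with probability $\kappa$ and then recommends optimally. Call its value $V^S$. In the interior case, it recommends exactly those whose final quality exceeds a *benchmark cutoff* $H^S<\tau$, and (O) binds. The cutoff is unique unless it falls in a gap of the distribution of final quality. Put
$$g=(\theta+v-H^S)^+-(\theta-H^S)^+,\qquad c=g+u\,(H^S-\theta-v)^+.$$
Thus $g$ is the sender's gain from giving an agent one more unit of treatment, and $c$ is her cost of recovering one unit from him.

**Proposition 1.** *Suppose the problem is interior and $\mathbb Eu<\infty$. Then $V=V^S$ if and only if, for some benchmark cutoff, $c\ge\mathbb Eg$ almost surely. In particular, $V>V^S$ whenever $v$ is constant and $\theta$ has a positive density on $[0,1]$, however valuations are correlated with quality.*

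To bound the gain, fix $u_0>0$ and define
$$\bar P(V)=\min\Big\{1,\ \kappa+\frac V{u_0}\Big\},\qquad D(P)=\frac{(1+u_0)\kappa}{P}-u_0.$$
The function $\kappa+(1-P)D(P)$ falls strictly from $1$ to $\kappa$ as $P$ rises from $\kappa$ to $\bar P(\kappa)$. For $V>\kappa$, let $\bar P_c(V)$ be the point at which it equals $V$. For $V\le\kappa$, let $\bar P_c(V)=\bar P(V)$.

**Theorem 3.** *Consider the interior case.*

*(i) If $u\ge u_0$ almost surely, then $V/V^S\le\bar P(V)/\kappa$. If also $v$ is constant, then*
$$\frac V{V^S}\ \le\ \frac{\bar P_c(V)}{\kappa}\ \le\ \min\Big\{\frac1\kappa,\ 1+\frac1{u_0}\Big\}.$$

*(ii) The bounds $\bar P(V)/\kappa$ and $\bar P_c(V)/\kappa$ are sharp at every $\kappa$, $u_0$ and $V\in(0,1)$. Each is approached in environments where $u\equiv u_0$ and $\theta$ has a positive density.*

*(iii) If $v$ is constant, then $V^S\ge V^2$ for every distribution of valuations. Hence $V-V^S\le1/4$. The constant $1/4$ is sharp already in the model of Guo and Yan.*

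### 3.2 Intuition for Theorem 1

Any agent can secure treatment with probability $P$ by giving up his recommendation. The sender can therefore free capacity only by purchasing it. She has two means of payment: recommending the agent when he is treated, and recommending him when he is not. The second costs $v$ more per unit.

If $v>\Lambda$, the second means is too expensive. She uses the first until it runs out, which happens at $Q=p$. Her problem is then linear with a single budget constraint, and one price solves it. If $v\le\Lambda$, she may use both. The constraints $p\ge0$ and $Q\le1$ can then bind as well, and three constraints call for up to three prices.

Condition (3.3) governs the cap $P$. Its left side is the gain from treating strong agents more often. Its right side is the cost of enlarging everyone else's claim.

### 3.3 Implementation

In the setting of Theorem 2, put $\alpha(\theta)=1$ for $\theta>\theta_2$. The following scheme needs no reports of quality or valuation.

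> **Tracks.** Each agent chooses $a\in[0,1]$ and is treated with probability $aP$. If treated, he is recommended when $\alpha(\theta)\ge a$. If untreated, he is recommended when $\theta>\theta_3$.

Since $\alpha$ is nondecreasing, each track has a quality bar, and the bar rises with $a$. Agents above $\theta_2$ choose $a=1$. Any other agent compares $\alpha(\theta)P(1+u)$ with $uP$, and chooses $a=\alpha(\theta)$ when $w\le\alpha(\theta)$. This reproduces (3.2).

A common valuation gives the two contracts of Guo and Yan. With private valuations, no finite set of tracks need suffice. For example, if $w$ is uniform on $(0,1/2)$, then
$$\alpha(\theta)=\min\Big\{\frac12,\ \frac{\Lambda}{2(\theta_2-\theta)}\Big\}\quad\text{for }\theta<\theta_2.$$
When $\tau>\tau^*$ we have $H>v$, so the unique optimum uses a continuum of tracks.

### 3.4 A Proof Sketch of Theorem 1

The problem is jointly convex in $(P,p,Q)$, so a single pair of multipliers supports the optimum against all values of $P$. Comparison with $P=0$ then gives $\Pr(v>\Lambda)>0$.

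The change of variable $s=P-p+Q$ turns each menu into a procurement contract with cost $w$, quantity $s$ and payment $Q$. Slicing $s$ into layers writes the menu as a mixture of offers. The nonlinear term $\min\{p,Q\}$ becomes a surcharge of $v$ on the layers above height $P$. What remains is a linear program with three constraints. Finally, because records are atomless, mixtures of its extreme points can be replaced by extreme points.

## 4 Applications

The results bear on the three applications proposed by Guo and Yan.

**Education and placement.** A school that cannot observe its students' tastes can still coordinate through tracks. Under the assumptions of Theorem 2, tracks with more resources should have higher bars for endorsement.

**Industrial policy.** Suppose subsidies have a common effect and every firm values a subsidy at least four times as much as certification. By Theorem 3, coordination raises the number of certified firms by at most 25 percent over a lottery.

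**Incubators.** Suppose mentoring helps some startups very little. It can then be optimal to offer them investor introductions in place of any mentoring. The example at the end of Appendix A uses this contract, which never appears in the four-segment mechanism.

## 5 Conclusion

The four groups of Guo and Yan survive arbitrary private valuations, provided the treatment effect exceeds the shadow price of capacity. A common effect always does. Their two-contract implementation depends on a known valuation, and non-monotone treatment depends on a demanding receiver.

I have kept their assumption that the sender eventually observes quality without error. The optimal mechanism under noisy observation is not determined here.

## References

Ben-Porath, E., E. Dekel, and B. Lipman (2014). "Optimal Allocation with Costly Verification." *American Economic Review* 104, 3779–3813.

Dvoretzky, A., A. Wald, and J. Wolfowitz (1951). "Relations among Certain Ranges of Vector Measures." *Pacific Journal of Mathematics* 1, 59–74.

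Dworczak, P., S. D. Kominers, and M. Akbarpour (2021). "Redistribution through Markets." *Econometrica* 89, 1665–1698.

Erlanson, A., and A. Kleiner (2024). "Optimal Allocations with Capacity Constrained Verification." arXiv:2409.02031.

Guo, L., and P. Yan (2026). "Coordinating Treatment Allocation and Recommendation." arXiv:2606.21120.

Hart, S., and N. Nisan (2026). "Existence of Optimal Mechanisms for Selling Multiple Goods: An Elementary Proof." arXiv:2601.01607.

Kadan, O., P. Reny, and J. Swinkels (2017). "Existence of Optimal Mechanisms in Principal-Agent Problems." *Econometrica* 85, 769–823.

Kamenica, E., and M. Gentzkow (2011). "Bayesian Persuasion." *American Economic Review* 101, 2590–2615.

Kechris, A. (1995). *Classical Descriptive Set Theory*. Springer.

Li, Y. (2020). "Mechanism Design with Costly Verification and Limited Punishments." *Journal of Economic Theory* 186, 105000.

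Liu, Y. (2026). "Resource Allocation with Midterm Review." arXiv:2610.15786.

Luenberger, D. (1969). *Optimization by Vector Space Methods*. Wiley.

Myerson, R. (1981). "Optimal Auction Design." *Mathematics of Operations Research* 6, 58–73.

Mylovanov, T., and A. Zapechelnyuk (2017). "Optimal Allocation with Ex Post Verification and Limited Penalties." *American Economic Review* 107, 2666–2694.

Riley, J., and R. Zeckhauser (1983). "Optimal Selling Strategies: When to Haggle, When to Hold Firm." *Quarterly Journal of Economics* 98, 267–289.

Tokarski, F. (2026). "Targeting Without Transfers." arXiv:2602.00487.

## Appendix A: Proof of Theorem 1

I use three standard facts.

- **(F1)** The mean of a bounded random vector in $\mathbb R^n$ lies in the convex hull of its values.
- **(F2)** If the sets $A(x)\subset\mathbb R^n$ have a Borel graph, then $\{x:A(x)\ne\varnothing\}$ is Borel up to a null set. Moreover, some Borel function satisfies $a(x)\in A(x)$ almost everywhere on it. This is the Jankov–von Neumann theorem (Kechris 1995, Theorem 18.1).
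- **(F3)** Let $x$ be atomless, let $h_1,\dots,h_J$ be bounded measurable vector functions, and let $\beta_j(x)$ be measurable probability weights. Then $\mathbb E\,h_{j(x)}(x)=\mathbb E\sum_j\beta_j(x)h_j(x)$ for some measurable $j(\cdot)$ (Dvoretzky, Wald and Wolfowitz 1951).

**Lemma A1.** *An optimal mechanism exists.*

*Proof.* The feasible set is nonempty and convex. Take a maximizing sequence. By weak compactness in $L^2$ and Mazur's lemma, we may pass to convex combinations and a subsequence so that $P_n\to P$ and $(p_n,Q_n)$ converges almost surely. At every $(x,u)$ put $U_n=Q_n+up_n$ and
$$U=\limsup_nU_n,\qquad p=\inf_{j\in\mathbb N}\limsup_n\big(p_n-j|U_n-U|\big),\qquad Q=U-up.$$
These functions are Borel. Among the cluster points of $(p_n,Q_n)(x,u)$ that give utility $U$, the pair $(p,Q)$ is the one with the largest first coordinate. Hence $0\le p\le P$, $0\le Q\le1$ and $U\ge uP$.

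Given $\hat u$, take a subsequence along which $(p_n,Q_n)(x,\hat u)\to(p,Q)(x,\hat u)$. Applying (IC) along it gives $U(x,u)\ge Q(x,\hat u)+up(x,\hat u)$. So (IC) holds everywhere. Bounded convergence gives capacity, obedience and $\mathbb EQ=V$. ∎

**Lemma A2.** *In the interior case there are $\Lambda>0$ and $H<\tau$ such that every optimal mechanism maximizes $\mathbb E\ell$ over all $(P,p,Q)$ satisfying (IC), and has binding capacity and obedience. Moreover, $\Pr(v>\Lambda)>0$. Conversely, for any $\Lambda>0$ and $H<\tau$, a maximizer of $\mathbb E\ell$ at which both constraints bind is optimal.*

*Proof.* The mechanism $P=p=\kappa/2$, $Q=(\kappa/2)\mathbf 1_{\theta+v>\tau}$ satisfies (IC), and it satisfies capacity and obedience strictly. Both constraints are concave. Convex duality (Luenberger 1969, §8.3) gives $\lambda,\eta\ge0$ with
$$V=\max_{\text{(IC)}}\Big\{\mathbb EQ+\lambda(\kappa-\mathbb Ep)+\eta\,\mathbb E\big[(\theta-\tau)Q+v\min\{p,Q\}\big]\Big\}.$$
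Every optimal mechanism attains this maximum and satisfies complementary slackness. If $\eta=0$, the choice $P=p=0$, $Q=1$ gives $V\ge1$. So $\eta>0$. With $\Lambda=\lambda/\eta$ and $H=\tau-1/\eta$, the maximand is $\eta\,\mathbb E\ell+\lambda\kappa$.

Suppose $\Lambda=0$. Then $\ell=(\theta+v-H)Q-v(Q-p)^+\le(\theta+v-H)^+$. The mechanism $P=p=1$, $Q=\mathbf 1_{\theta+v>H}$ attains this bound, so an optimal mechanism attains it almost surely. It therefore has $p=Q=1$ on $\{\theta+v>H\}$, an event of positive probability, and so $P=1$. On $\{\theta+v<H\}$ it has $Q=0$, and (IC) forces $p=1$. This violates capacity. Hence $\Lambda>0$, both constraints bind, and $P\ge\kappa$.

Suppose $v\le\Lambda$ almost surely. Then $\ell\le(\theta-H)Q\le(\theta-H)^+$, with equality for $P=p=0$, $Q=\mathbf 1_{\theta>H}$. An optimal mechanism must also attain equality, so it has $Q=\mathbf 1_{\theta>H}$. Since $V<1$, the event $\{\theta<H\}$ has positive probability. On it (IC) gives $p=P$, so $\ell=-\Lambda P<0$. This contradicts equality.

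For the converse, every feasible mechanism satisfies $(\tau-H)\mathbb EQ\le\mathbb E\ell+\Lambda\kappa$, with equality when both constraints bind. ∎

Fix $P$. A *schedule* is a finite measure $\nu$ on triples $(\alpha,B,e)$, where $\alpha\in[0,1]$, $B$ is $(0,\alpha)$ or $(0,\alpha]$, and $e\in\{0,1\}$, such that
$$\int(1-e)\,d\nu\le P,\qquad\int(1-\alpha)\,d\nu\le P,\qquad\int\alpha\,d\nu\le1.\tag{A.1}$$
Define
$$k(x,\nu)=\Big(P-\int(1-\alpha)G_x(B)\,d\nu,\ \ \int\alpha G_x(B)\,d\nu,\ \ \int\big[(\theta+v)\alpha-ve\big]G_x(B)\,d\nu\Big).$$
The *outcome* of a menu is the vector $\mathbb E[(p,\ Q,\ \theta Q+v\min\{p,Q\})\mid x]$.

**Lemma A3.** *(a) The outcome of any menu satisfying (IC) equals $k(x,\nu)$ for some schedule $\nu$.*

*(b) A finitely supported schedule defines a price list whose outcome equals $k(x,\nu)$ in the first two coordinates and is at least as large in the third.*

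*Proof.* (a) Index agents by $w$ and put $s=P-p+Q$. Then $(Q+up-uP)/(1+u)=Q-ws$. By (IC), $s$ is nonincreasing, and $R(w)=Q(w)-ws(w)$ is convex with subgradient $-s(w)$. Also $0\le R(w)=(1-w)Q-w(P-p)\le1-w$. Therefore
$$Q(w)=ws(w)+\int_w^1s(y)\,dy.$$
For $0\le\sigma<\sup s$, let $B_\sigma=\{w:s(w)>\sigma\}$, and let $\alpha_\sigma$ be its right endpoint. Substituting $s=\int\mathbf 1_{B_\sigma}d\sigma$ gives
$$Q=\int\alpha_\sigma\mathbf 1_{B_\sigma}\,d\sigma,\qquad P-p=\int(1-\alpha_\sigma)\mathbf 1_{B_\sigma}\,d\sigma.\tag{A.2}$$
With $e_\sigma=\mathbf 1_{\sigma\ge P}$, we also have
$$\min\{p,Q\}=Q-(s-P)^+=Q-\int e_\sigma\mathbf 1_{B_\sigma}\,d\sigma.$$
Let $\nu$ be the image of Lebesgue measure under $\sigma\mapsto(\alpha_\sigma,B_\sigma,e_\sigma)$. The first constraint in (A.1) is immediate. The other two follow by letting $w\downarrow0$ in (A.2). Integrating over $w$ proves (a).

(b) Turn an atom of mass $n_i$ into an offer of size $n_i$ and price $\alpha_i$, accepted on $B_i$. The first two coordinates agree by construction. The atoms with $e_i=0$ have total mass at most $P$, so $(s-P)^+\le\sum n_ie_i\mathbf 1_{B_i}$. This gives the inequality in the third coordinate. ∎

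For the schedule in part (a),
$$\mathbb E[\ell\mid x]=-\Lambda P+\int G_x(B)\big[\Lambda-\alpha(\theta_2-\theta)-ve\big]\,d\nu.\tag{A.3}$$

**Lemma A4.** *Fix $P$, $H$ and a record with $v>\Lambda>0$. Over menus satisfying (IC), the maximum of $\mathbb E[\ell\mid x]$ is:*

- *$\theta-H+P(\theta_3-\theta_2)$ if $\theta>\theta_3$, attained only by $(p,Q)=(P,1)$ almost surely;*
- *$P(\theta-\theta_2)$ if $\theta_2<\theta<\theta_3$, attained only by $(p,Q)=(P,P)$ almost surely;*
- *$P(\pi(x)-\Lambda)$ if $\theta<\theta_2$.*

*In the last case, the maximum is attained by one offer of size $P$, accepted on $(0,\alpha]$, where $\alpha$ solves (3.1). Every maximizing menu is $G_x$-almost surely an average of such menus.*

*Proof.* If $\theta>\theta_3$, then $\ell$ is strictly increasing in $Q$, and at $Q=1$ it is strictly increasing in $p$. If $\theta_2<\theta<\theta_3$, the unique best $Q$ for a given $p$ is $Q=p$, and then $\ell=(\theta-\theta_2)p$. Both resulting contracts satisfy (IC).

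Now let $\delta=\theta_2-\theta>0$. The objective in (3.1) is nonnegative and upper semicontinuous on $[0,\min\{1,\Lambda/\delta\}]$, and it is nonpositive elsewhere. So the maximum is attained. Since $G_x(0)=0$, we have $0\le\pi(x)<\Lambda$.

In (A.3), a triple with $e=0$ contributes at most $\pi(x)$, and these triples have mass at most $P$. A triple with $e=1$ contributes a negative amount unless $G_x(B)=0$. This proves the bound, and the stated offer attains it.

Suppose a menu attains the bound. Discard the triples with $G_x(B)=0$. Almost every remaining triple has $e=0$ and $G_x(B)(\Lambda-\delta\alpha)=\pi(x)$.

Such a triple also has $G_x(B)=G_x(\alpha)$. Otherwise $B=(0,\alpha)$ omits an atom at $\alpha$. If $\Lambda>\delta\alpha$, including that atom would give more than $\pi(x)$. If $\Lambda=\delta\alpha$, then $\pi(x)=0$, yet a slightly lower price would give a positive value.

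If the remaining mass is below $P$, then $\pi(x)=0$, so $\alpha=0$ solves (3.1) and can fill the gap. Now (A.2) expresses the menu as the required average. ∎

**Proof of (i) and of the form in (ii).** Take an optimal mechanism and the multipliers of Lemma A2. The events $\theta=\theta_2$ and $\theta=\theta_3$ are null. Given $P$, (IC) places no restrictions across records. By (F2), the bounds of Lemma A4 can be attained simultaneously at almost all records with $v>\Lambda$. The optimal mechanism must therefore attain them almost everywhere. This gives the first two rows of (3.2).

For the other records, define a set $A(x)$ of schedules. If $v>\Lambda$ and $\theta<\theta_2$, it consists of the optimal single offers of Lemma A4, with $e=0$. If $v\le\Lambda$, it consists of all schedules with at most three atoms. These sets have finitely many parameters and a Borel graph. Here $\pi$ is Borel because, by right continuity, it is a supremum over rational prices.

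The optimal outcome at $x$ lies in the convex hull of $\{k(x,\nu):\nu\in A(x)\}$. For $v>\Lambda$, this follows from Lemma A4 and (F1). For $v\le\Lambda$, start with the schedule of Lemma A3(a). By (F1), a finitely supported schedule reproduces the three integrals in (A.1) and the three in $k$. On that finite support, the weights satisfying (A.1) form a bounded polytope. Each vertex has at most three positive weights, and $k$ is affine in the weights. This proves the claim.

By Carathéodory's theorem and (F2), the outcome is a measurable mixture of four such vectors. By (F3), there is a selection $\nu(x)\in A(x)$ with the same expected vector. By Lemma A3(b), the corresponding price lists preserve $\mathbb Ep$ and $\mathbb EQ$ and do not lower total recommended quality. They therefore form an optimal mechanism.

If its lists failed to maximize $\mathbb E[\ell\mid x]$ on a set of positive measure, (F2) would produce a mechanism with higher $\mathbb E\ell$. This would contradict Lemma A2. ∎

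**Proof of (iii).** Lemma A2 gives $v>\Lambda$ and the two binding constraints. Let $\Phi(\Lambda,H)$ be the left side of (3.3) minus its right side. By Lemma A4, the maximum of $\mathbb E\ell$ for a given $P$ is
$$\mathbb E(\theta-H)^++P\,\Phi(\Lambda,H).$$
A positive $P$ maximizes this over $[0,1]$ exactly when (3.3) holds. Both directions now follow from Lemma A2. ∎

**Three offers can be necessary.** Take $\Lambda=0.2$ and $H=0.5$. Three quarters of the agents have $v=0.3$, $u=1$ and $\theta$ uniform on $(0.5,1)$. The rest have $v=0.1$ and $\theta$ uniform on a small interval around $0.6$. For this second group, $w$ independently equals $0.2,\,0.4,\,0.7,\,0.9$ with probabilities $0.5,\,0.25,\,0.2,\,0.05$.

In the second group at $\theta=0.6$, ten times the integrand in (A.3) is
$$G_x(B)(2-e)\ \le\ 0.775(1-e)+0.25(1-\alpha)+1.5\alpha.$$
The right side is positive and increasing in $\alpha$, so it suffices to check the inequality at the four atoms. Equality holds only for $(\alpha,e)=(0.7,0),(0.4,1),(0.2,1)$ with $B=(0,\alpha]$. These three equalities form a nonsingular linear system in the three coefficients. Hence, for $\theta$ near $0.6$, there are nearby positive coefficients with the same inequality and the same equality cases.

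Integrating and using (A.1) bounds $\mathbb E[\ell\mid x]$ by an affine function of $P$ with slope at least $-0.2$. At $P=1$, this bound is attained exactly when the three triples have masses $1,\frac12,\frac12$, which make all of (A.1) bind. The four valuations then receive the contracts
$$(0,1),\quad(0.4,0.9),\quad(0.7,0.7),\quad(1,0).$$

For the first group, the maximum in Lemma A4 has slope $0.1$ in $P$. Since $\frac34(0.1)>\frac14(0.2)$, the unique maximizer of $\mathbb E\ell$ has $P=1$ and these menus.

Set $\kappa$ equal to its treated mass and $\tau>H$ equal to the mean quality of its recommended pool. The problem is then interior. By the inequality that ends the proof of Lemma A2, this mechanism is the only optimum. It uses four contracts at each record of the second group, while two offers generate at most three. ∎

## Appendix B: Proofs of Theorem 2 and Corollary 1

Write $G$ for the law of $w$ and $F$ for the distribution function of $\theta$. Since $\pi<\Lambda$, condition (3.3) implies $\theta_2<1$.

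**Part (i).** Fix the multipliers of Lemma A2, which support every optimal mechanism. The value of (3.1) is convex in $\delta=\theta_2-\theta$, so it is differentiable outside a countable set. At a point of differentiability, all maximizers share the same $\alpha G(\alpha)$, namely minus the derivative. They therefore share the same $G(\alpha)$ as well. Either this is zero, or the maximizer is unique.

By Lemma A4, $P$ determines $(p,Q)$ almost surely, and $p/P$ does not depend on $P$. The equation $\mathbb Ep=\kappa$ then determines $P$.

**Part (ii).** Put $h=H-v$ and $\zeta=(\theta-h)/\Lambda$. Problem (3.1) maximizes $X+\zeta Y$, where
$$X=(1-\alpha)G(\alpha),\qquad Y=\alpha G(\alpha).$$
For every real $\zeta$, take the smallest maximizer, and write $X(\zeta)$ and $Y(\zeta)$ for the resulting values. These functions depend only on $G$. For $\zeta>1$ the maximizer is $\alpha=1$. Thus $\bar p=P(1-X(\zeta))$ at almost every quality.

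For $\zeta<\zeta'$, the two optimality inequalities give $\Delta:=Y(\zeta')-Y(\zeta)\ge0$ and
$$-\zeta'\Delta\ \le\ X(\zeta')-X(\zeta)\ \le\ -\zeta\Delta.$$
So $X$ is nondecreasing for $\zeta\le0$ and nonincreasing for $\zeta\ge0$. The price is zero when $Y=0$, and $\alpha G(\alpha)$ is strictly increasing where it is positive. Hence the price is nondecreasing.

**Part (iii).** Let $\rho=X(0)=\max_\alpha(1-\alpha)G(\alpha)\in(0,1)$. Optimality gives $X(\zeta)\ge\rho-|\zeta|$. Define
$$z=\sup\{y\ge0:X(-y)=\rho\}.$$
If $h/\Lambda\le z$, then $\bar p$ is nondecreasing on $(0,1]$. If $h/\Lambda>z$, then $X<\rho$ for $\theta$ near $0$, $X\to\rho$ as $\theta\to h$, and $X=0$ above $\theta_2<1$. In that case $\bar p$ is non-monotone.

*Step 1: non-monotonicity persists as $\tau$ rises.* Let $\tau<\tau'$ be interior, and use primes for the solution at $\tau'$. We have $V>V'$, since otherwise the optimum at $\tau'$ would be optimal at $\tau$ with slack obedience. Lemma A2 gives
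$$(\tau-H)V\ge(\tau'-H)V',\qquad(\tau'-H')V'\ge(\tau-H')V.$$
Adding these yields $(H'-H)(V-V')\ge0$, so $h'\ge h$.

Suppose $h/\Lambda>z\ge h'/\Lambda'$. Then $h>0$ and $\Lambda'>\Lambda$. For $0<\theta\le h'$ we have $X(\zeta')=\rho\ge X(\zeta)$, strictly for $\theta$ near $0$. For $\theta>h'$ we have $0<\zeta'<\zeta$, so again $X(\zeta')\ge X(\zeta)$. Since $\kappa=P(1-\mathbb EX)$ in both problems, $P<P'\le1$. Thus $\Phi(\Lambda,H)=0$.

The three cases of Lemma A4 combine into
$$\Phi(\Lambda,H)=\mathbb E\max_\alpha\Big\{\min\{\theta+v-H,\,v\}\,\alpha G(\alpha)-\Lambda\big[1-(1-\alpha)G(\alpha)\big]\Big\}.$$
It follows that $\Phi(\Lambda',H')\le\Phi(\Lambda,H)-(\Lambda'-\Lambda)(1-\rho)<0$. This contradicts (3.3).

*Step 2: low standards give monotone treatment.* Agents below $H$ have $Q\le p$, and agents above $H$ have $p=P$. So if $H>v$,
$$1-V\ \ge\ \mathbb E[(1-p)\mathbf 1_{\theta<H}]=(1-P)F(H)+P-\kappa\ \ge\ (1-\kappa)F(v)>0.$$
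But $V\ge V^S\to1$ as $\tau\downarrow\mathbb E\theta+\kappa v$. Hence $h\le0$ for $\tau$ near this endpoint.

*Step 3: high standards give non-monotone treatment.* Let $y_0=\inf\{\alpha G(\alpha):G(\alpha)\ge\rho\}$, which is positive because $w>0$. If $h/\Lambda\le z$, every $\theta>0$ has either $X(\zeta)=\rho$ or $\zeta>0$. In both cases $Y(\zeta)\ge y_0$, so $V\ge\kappa y_0$.

However, recommended agents have mean initial quality at least $\tau-v$, and $F$ has no atom at $1$. Hence $V\to0$ as $\tau\uparrow1+v$. The three steps prove (iii). ∎

**Proof of Corollary 1.** Here $G(\alpha)=\mathbf 1_{\alpha\ge w}$, so $\pi=(\Lambda-w(\theta_2-\theta))^+$. Put $\theta_1=\theta_2-\Lambda/w$. Substitution in (3.2) and (3.3) gives the stated form and conditions. Proposition 1 and inequality (C.1) below give $P>\kappa$. Capacity then requires a positive mass of agents with $p<P$, so $\theta_2>0$. Treatment is non-monotone exactly when $\theta_1>0$. ∎

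## Appendix C: Proofs of Proposition 1 and Theorem 3

**Proof of Proposition 1.** Suppose $c\ge\mathbb Eg$ almost surely, and write $H=H^S$. Checking the cases $\theta\ge H$, $\theta<H\le\theta+v$ and $\theta+v<H$ gives
$$(\theta-H)Q+v\min\{p,Q\}\ \le\ (\theta-H)^++pg-(H-\theta-v)^+Q.$$
Since $Q\ge u(P-p)$, the right side is at most $(\theta-H)^++Pg-(P-p)c$. Taking expectations, every feasible mechanism satisfies
$$(\tau-H)\,\mathbb EQ\ \le\ \mathbb E(\theta-H)^++\kappa\,\mathbb Eg=(\tau-H)V^S.$$
So $V=V^S$.

Conversely, suppose $V=V^S$. Then the benchmark maximizes $\mathbb E\ell$ for the multipliers of Lemma A2. When $p\equiv P$, any $Q$ that depends only on $x$ satisfies (IC). Maximizing over $Q$ at $P=\kappa$ shows that $H$ is a benchmark cutoff. For general $P$, the maximum is $\mathbb E(\theta-H)^++P(\mathbb Eg-\Lambda)$. Since $P=\kappa\in(0,1)$ maximizes this, $\Lambda=\mathbb Eg$.

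Suppose $\Pr(c<\Lambda)>0$. There are two cases. In each, keep $P=\kappa$ and take $\varepsilon>0$ small.

*Case 1: $\Pr(c<\Lambda,\ \theta+v<H)>0$.* For some rational $r$, the set $A=\{x:0<r(H-\theta-v)<\Lambda\}$ has $\Pr(x\in A,\,u\le r)>0$. On $A$, offer $(\kappa,0)$ and $(\kappa-\varepsilon,r\varepsilon)$. Agents with $u\le r$ take the second contract. Each of them raises $\ell$ by $\varepsilon[\Lambda-r(H-\theta-v)]>0$.

*Case 2: $A=\{x:\theta+v>H,\ g<\Lambda\}$ has positive probability.* Let $Q'=1$ if $\theta>H$, and $Q'=\kappa-\varepsilon$ otherwise. On $A$, offer $(\kappa-\varepsilon,Q')$ and $(\kappa,Q'-r\varepsilon)$. This menu satisfies (IC), with agents $u\le r$ taking the first contract. The change in $\mathbb E\ell$ is at least
$$\varepsilon\Big(\mathbb E\big[(\Lambda-g)\mathbf 1_{x\in A,\,u\le r}\big]-C(1+r)\Pr(u>r)\Big),$$
where $C$ bounds $|\theta-H|+v$. Since $\mathbb Eu<\infty$, this is positive for large $r$.

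Both cases contradict Lemma A2, which proves the equivalence.

Finally, let $v$ be constant and let $\theta$ have a positive density. Interiority gives $0<H^S<1+v$. So $g$ is continuous, nondecreasing and nonconstant on $[0,1]$, and $g(0)<\mathbb Eg$. For $\theta$ just above $\max\{0,H^S-v\}$, $c=g$ is close to $g(0)$. The condition fails, so $V>V^S$. ∎

**Proof of Theorem 3(i).** Take the optimal mechanism of Theorem 1. Treat everyone with probability $\kappa$, and recommend record $x$ with probability $Q^S=(\kappa/P)\mathbb E[Q\mid x]$. Then
$$\min\{\kappa,Q^S\}\ \ge\ \frac\kappa P\,\mathbb E[\min\{p,Q\}\mid x].$$
So (O) holds, and
$$V^S\ge\kappa V/P.\tag{C.1}$$
Integrating $Q\ge u_0(P-p)$ gives $P\le\bar P(V)$, which proves the first bound. This argument also works for any optimal mechanism when $V=1$; if $P\le\kappa$, then simply $V^S=V$.

Now let $v$ be constant, and put $m=\Pr(\theta>H)$. Agents above $H$ have $(p,Q)=(P,1)$. All others have $Q\le p$, so (IC) gives $p\ge Pu_0/(1+u_0)$. Capacity then yields $m\le D(P)$, and
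$$V\ \le\ \kappa+(1-P)m\ \le\ \kappa+(1-P)D(P).\tag{C.2}$$
Since $D(P)\ge0$, we have $P\le\bar P(\kappa)$. So (C.2) gives $P\le\bar P_c(V)$ when $V>\kappa$. For $V\le\kappa$ this was shown above. Now apply (C.1). The last inequality in (i) is $\bar P_c(V)\le\bar P(\kappa)$. ∎

**Proof of Theorem 3(ii).** Fix a target $V_0\in(0,1)$ and let $u\equiv u_0$.

*Constant effect.* Take $P\in(\kappa,\bar P_c(V_0))$, so that $0<D(P)<1$. The condition $m\le D(P)$ is equivalent to $Pm+u_0(P-\kappa)\le\kappa$. Choose $m\in(0,D(P)]$ with
$$Pm+u_0(P-\kappa)\ \le\ V_0\ \le\ \kappa+(1-P)m.\tag{C.3}$$
If $V_0\le\kappa$, any small $m$ works. Otherwise take $m=(V_0-\kappa)/(1-P)$.

Let $v=1$, and call the top fraction $m$ of agents *high*. Choose a positive density with $\mathbb E|\theta-\mathbf 1_{\text{high}}|\le\varepsilon$. Give high agents $p=P$ and some $Q\in[P,1]$. Give the others
$$p_L=\frac{\kappa-Pm}{1-m}\quad\text{and some}\quad Q\in[u_0(P-p_L),\,p_L].$$
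This interval is nonempty because $m\le D(P)$. Capacity and incentives hold, and by (C.3) we can arrange $\mathbb EQ=V_0$.

Total recommended quality is at least $V_0+Pm-\varepsilon$. So $V\ge V_0$ when $\tau=1+(Pm-\varepsilon)/V_0$. For small $\varepsilon$ the problem is interior, because $m+\kappa<1+Pm$ and $Pm<V_0$.

In the benchmark, only treated agents have quality above $1$. Hence $(\tau-1)V^S\le\kappa\,\mathbb E\theta\le\kappa m+\varepsilon$. Combining this with part (i),
$$\frac{\kappa V}{\bar P_c(V)}\ \le\ V^S\ \le\ V_0\,\frac{\kappa m+\varepsilon}{Pm-\varepsilon}.$$
The left side is strictly increasing in $V$, and $V\ge V_0$. Letting $\varepsilon\downarrow0$ and then $P\uparrow\bar P_c(V_0)$ forces $(V,V^S)\to(V_0,\ \kappa V_0/\bar P_c(V_0))$.

*Heterogeneous effects.* Take $P\in(\kappa,\bar P(V_0))$. Choose $m>0$ so small that $Pm\le\kappa$ and $Pm+u_0(P-\kappa)\le V_0\le1-m$. Let $\theta$ have a positive density with $\mathbb E\theta\le\varepsilon$. Independently, a fraction $m$ has $v=1$ and the rest have $v=\varepsilon$.

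Give the first group the contract $(P,P)$ and the second $\big(p_L,\,(V_0-Pm)/(1-m)\big)$. This is feasible for $\tau=Pm/V_0<1$, so $V\ge V_0$. Total quality in the benchmark population is at most $\kappa m+2\varepsilon$. Hence
$$\frac{\kappa V}{\bar P(V)}\ \le\ V^S\ \le\ V_0\,\frac{\kappa m+2\varepsilon}{Pm}.$$
The left side is again strictly increasing in $V$. Letting $\varepsilon\downarrow0$ and then $P\uparrow\bar P(V_0)$ gives $(V,V^S)\to(V_0,\ \kappa V_0/\bar P(V_0))$. In particular, these problems are eventually interior. ∎

**Proof of Theorem 3(iii).** The derivation of (C.2) is valid with $u_0=0$, where it gives $V\le\kappa/P$. By (C.1), $V^S\ge V^2$. Hence $V-V^S\le V(1-V)\le1/4$.

For sharpness, apply part (ii) with $\kappa=V_0=1/2$ and any $u_0\in(0,1)$. Then $\bar P_c(V_0)=1$, so $(V,V^S)\to(1/2,\,1/4)$. ∎
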